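# Cancellations in the antipode of the Hopf algebra of permutations

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We study the problem of finding a cancellation-free formula for the antipode of $\mathbf{FQSym}$ in its fundamental basis. We prove that the coefficients of this antipode are universal, already on forests of chains. They include the entries of all products of integer $2\times2$ matrices and, up to a monomial factor, all integer polynomials in the lengths of the chains. Hence it is undecidable whether a family of coefficients contains a zero. No cancellation-free formula can be obtained by splitting and merging blocks or by counting lattice points in polyhedra, and no finite automaton gives the signs. We also give a formula without cancellations, whose rule has to compute the coefficients along the way.

AMS CLASSIFICATION. 16T30, 05A05, 06A11, 03D35.

**Contents.** Introduction. 1. Reminders and notations. 2. Forests of chains. 3. Universality of the coefficients. 4. Cancellation-free formulas.

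## Introduction

In [8], Foissy gives the space of plane posets a four-parameter family of products and of coproducts. Plane posets are in bijection with permutations, and two of these operations form the Malvenuto–Reutenauer Hopf algebra $\mathbf{FQSym}$ [7, 13] in its fundamental basis. Varying one parameter gives a braided deformation $\mathbf{FQSym}_q$. The product and the coproduct are described by simple positive rules. This text is concerned with the antipode.

Takeuchi's formula [18] writes the antipode as an alternating sum, in which most terms cancel. Formulas without cancellations are known for graphs [11], generalized permutahedra [1] and many other objects [4]. A sign-reversing involution for Schur functions was recently given in [6]. For $\mathbf{FQSym}$, Aguiar and Sottile [2] obtained such a formula in the monomial basis, but only a difference of two numbers in the fundamental basis. Benedetti and Sagan [4] treated some families of permutations by splitting and merging blocks, and left the general problem open. Their conjectures on other families were proved by Xu and Yu [19].

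We show that the general problem has no solution of the expected kind. A *forest of chains* is a permutation such as $(678\,5\,34\,12)$, made of increasing runs of consecutive values placed in decreasing order. Our main result is the following (theorems 9 and 10).

*For any polynomial $f\in\mathbb Z[x_1,\ldots,x_k]$, there are forests of chains $\sigma(x)$ and $\tau(x)$, whose words of ascents and descents consist of a fixed number of runs with lengths affine in $x$, and a monomial $x^\alpha$, such that the coefficient of $\tau(x)$ in $S(\sigma(x))$ is $x^\alpha f(x)$.*

For example, an explicit family of degree $2(x+y+z)+27$ has coefficient $z-xy$. We deduce:

- The existence of a zero coefficient in such a family is undecidable (corollary 11).
- The absolute values of the coefficients are not counted by lattice points in polyhedra, as Littlewood–Richardson coefficients are (corollary 14).
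- The signs are not given by a finite automaton, nor by the parity of a number of inversions, descents or patterns (corollary 15).
- Unless $\mathsf{NC}^1\subseteq\mathsf{TC}^0$, the signs are not given by threshold circuits of bounded depth (corollary 16).

Some restriction on the word "formula" is necessary. The coefficients can be computed in polynomial time, and proposition 17 turns this computation into a formula without cancellations. So there is no obstruction of the kind found in [12] for the characters of the symmetric groups. The results above are for the Hopf algebra itself, $q=1$. At $q=0$ all coefficients are $0$ or $\pm1$ (proposition 3), and we do not treat the other values of $q$.

The first section translates Takeuchi's formula into a count of tilings. In the second, the tiles of forests of chains are identified with palindromes, and the count is performed by transfer matrices. The main theorems are proved in section 3, and their consequences for formulas are drawn in section 4.

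## 1. Reminders and notations

### 1.1. Plane posets and permutations

The base field has characteristic zero, and $\mathbb N=\{0,1,2,\ldots\}$. Permutations are written as words, and $\ell(\sigma)$ is the number of inversions of $\sigma$. If $\sigma\in\mathfrak S_n$ and $I$ is an interval of $[1,n]$, then $\sigma_I$ is the standardization of the factor of $\sigma$ in the positions $I$.

The algebra $\mathbf{FQSym}_q$ has the permutations as a basis. Its product is the shifted shuffle, and its coproduct is

$$\Delta_q(\sigma)=\sum_{k=0}^n q^{\ell(\sigma)-\ell(\sigma_{[1,k]})-\ell(\sigma_{[k+1,n]})}\,\sigma_{[1,k]}\otimes\sigma_{[k+1,n]}.$$

This is the braided Hopf algebra of [8, theorem 40], with $q_1=1$ and $q_4=q$. Its antipode is denoted by $S_q$, and $S=S_1$ is the antipode of $\mathbf{FQSym}$.

**Remark.** The plane poset $P_\sigma$ is $[1,n]$, where for $i<j$ one puts $i<_hj$ if $\sigma(i)<\sigma(j)$, and $i<_rj$ otherwise. Through $\sigma\mapsto P_\sigma$, the two operations above are $m_{(1,0,0,1)}$ and $\Delta_{(1,0,q,0)}$ in the notations of [8].

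### 1.2. Coefficients of the antipode

**Definition 1.** Let $\sigma,\rho\in\mathfrak S_n$.

1. We denote by $\lambda_q(\sigma,\rho)$ the coefficient of $\rho^{-1}$ in $S_q(\sigma)$, and we put $\lambda=\lambda_1$.
2. A nonempty interval $I\subseteq[1,n]$ is *good* if $\rho_I=(\sigma_I)^{-1}$.
3. A *tiling* of $(\sigma,\rho)$ is a partition $T$ of $[1,n]$ into good intervals.

Singletons are always good. The next statement is Takeuchi's formula, written for this basis; compare with [2].

**Proposition 2.** *For all $\sigma,\rho\in\mathfrak S_n$:*

$$\lambda_q(\sigma,\rho)=\sum_{T\text{ tiling}}(-1)^{|T|}\,q^{\ell(\sigma)-\sum_{I\in T}\ell(\sigma_I)}.$$

**Proof.** The antipode is the convolution inverse of the identity. Expanding this inverse as a geometric series gives

$$S_q(\sigma)=\sum(-1)^k q^{\ell(\sigma)-\sum_j\ell(\sigma_{I_j})}\,\sigma_{I_1}\cdots\sigma_{I_k},$$

where the sum is over the partitions of $[1,n]$ into intervals $I_1<\cdots<I_k$. A permutation $\tau$ occurs in the product $\sigma_{I_1}\cdots\sigma_{I_k}$ at most once. It occurs if and only if, for all $j$, the subword of $\tau$ formed by the letters in $I_j$ standardizes to $\sigma_{I_j}$. The standardization of this subword is the inverse of $(\tau^{-1})_{I_j}$. We conclude by taking $\tau=\rho^{-1}$. $\Box$

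**Example.** $S((231))=(132)-(213)-2\,(231)+(312)$.

When $q=0$, the cancellations are easy to remove.

**Proposition 3.** *Let $C_1<\cdots<C_k$ be the finest partition of $[1,n]$ into intervals stable under $\sigma$. If all the $C_j$ are good and no $C_j\cup C_{j+1}$ is good, then $\lambda_0(\sigma,\rho)=(-1)^k$. Otherwise, $\lambda_0(\sigma,\rho)=0$.*

**Proof.** Only the tilings by unions of $C_j$'s contribute. Let $E$ be the set of indices $j<k$ such that $\max\rho(C_j)<\min\rho(C_{j+1})$. The union $C_i\cup\cdots\cup C_j$ is good if and only if $C_i,\ldots,C_j$ are good and $i,\ldots,j-1\in E$.

So no tiling contributes if some $C_j$ is not good. Otherwise, the contributing tilings correspond to the subsets of $E$, and the sum is $(-1)^k(1-1)^{|E|}$. $\Box$

From now on, $q=1$.

## 2. Forests of chains

### 2.1. Palindromes

For a word $u$ of length $n-1$ in the letters $+$ and $-$, we define $\kappa(u)\in\mathfrak S_n$ as follows. Its ascents are in the positions of the letters $+$. Each maximal increasing run consists of consecutive values, which are larger than all the values on its right. For example, $\kappa(++-+)=(34512)$.

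The Hasse graph of $P_{\kappa(u)}$ is a disjoint union of chains, whence the name. Inverting $\kappa(u)$ reverses the sequence of the lengths of its runs. So, writing $\widetilde u$ for the reverse of $u$:

$$\kappa(u)^{-1}=\kappa(\widetilde u),\qquad \kappa(u)_{[i,j]}=\kappa(u_i\cdots u_{j-1}).\tag{1}$$

**Definition 4.** We consider the four letters

$$\mathsf a=(+,-),\qquad \mathsf b=(-,+),\qquad \mathsf u=(+,+),\qquad \mathsf d=(-,-).$$

A word $w$ in these letters is a pair $(u,u')$ of words in $+$ and $-$. We put $\lambda(w)=\lambda(\kappa(u),\kappa(u'))$. *Conjugation* exchanges $\mathsf a$ and $\mathsf b$, and fixes $\mathsf u$ and $\mathsf d$. A *palindrome* is a nonempty word equal to the conjugate of its reverse.

**Lemma 5.** *Let $w$ be a word of length $n-1$. Then*

$$\lambda(w)=(-1)^n\sum_{F}\ \prod_{v\in F}(-1)^{|v|},$$

*where $F$ runs over the sets of occurrences of palindromes in $w$, any two of which are separated by at least one letter.*

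**Proof.** By (1), an interval $[i,j]$ with $i<j$ is good if and only if $u'_i\cdots u'_{j-1}$ is the reverse of $u_i\cdots u_{j-1}$. This means that $w_i\cdots w_{j-1}$ is a palindrome. Two such intervals are disjoint if and only if the corresponding factors are separated by a letter.

A tiling is determined by its intervals of size at least $2$. If these correspond to $F$, the tiling has $n-\sum_{v\in F}|v|$ intervals. $\Box$

**Example.** Let $w=\mathsf{auba}$, so that $\sigma=(34512)$ and $\rho=\rho^{-1}=(52341)$. The palindromes in $w$ are $\mathsf u$, $\mathsf{aub}$ and $\mathsf{ba}$. The tilings are

$$1|2|3|4|5,\qquad 1|23|4|5,\qquad 1234|5,\qquad 1|2|345,\tag{2}$$

and $\lambda(w)=-1+1+1-1=0$.

### 2.2. Signed lattice points

We now construct words in which all the palindromes are under control.

**Definition 6.** Let $h=(h_0,\ldots,h_k)$ be a sequence of integers $\geq2$, and let $C\subseteq\{1,\ldots,k\}$. We put

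$$w(h,C)=z_0^{h_0-1}\,c_1\,z_1^{h_1-1}\,c_2\cdots c_k\,z_k^{h_k-1},$$

where:

- $c_1,c_2,\ldots$ is the periodic sequence $\mathsf u,\mathsf u,\mathsf d,\mathsf d,\mathsf u,\mathsf u,\mathsf d,\mathsf d,\ldots$;
- $z_0=\mathsf a$, and $z_i$ is equal to $z_{i-1}$ if $i\in C$, and to the conjugate of $z_{i-1}$ otherwise.

The corresponding permutations have degree $n=h_0+\cdots+h_k$. We put $\epsilon(0)=1$ and $\epsilon(t)=-1$ for $t\geq1$.

**Proposition 7.** *We have*

$$\lambda(w(h,C))=(-1)^n\sum\epsilon(t_1)\cdots\epsilon(t_k),$$

*where the sum is over the $(t_1,\ldots,t_k)\in\mathbb N^k$ such that, with $t_0=t_{k+1}=0$:*

$$t_i+t_{i+1}\leq h_i\quad(0\leq i\leq k),\qquad\qquad t_i\leq1\quad(i\in C).$$

**Proof.** *First step.* We determine the palindromes. The two central letters of a palindrome of even length form one of the words $\mathsf{ab}$, $\mathsf{ba}$, $\mathsf{uu}$, $\mathsf{dd}$. None of these occurs in $w(h,C)$. So every palindrome has odd length, and its central letter is some $c_i$.

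If $i\in C$, the two neighbours of $c_i$ are not conjugate. The only palindrome centred at $c_i$ is then $c_i$ itself.

If $i\notin C$, the factor $z_{i-1}^{s}c_iz_i^{s}$ is a palindrome for $0\leq s\leq\min(h_{i-1},h_i)-1$. The longest of these cannot be extended, for one of three reasons:

- we have reached an end of the word;
- one of the two next letters is in $\{\mathsf u,\mathsf d\}$ and the other is in $\{\mathsf a,\mathsf b\}$;
- the two next letters are $c_{i-1}$ and $c_{i+1}$, which are distinct and self-conjugate.

*Second step.* Let $F$ be as in lemma 5. Put $t_i=0$ if $F$ contains no palindrome centred at $c_i$, and $t_i=s+1$ if it contains $z_{i-1}^sc_iz_i^s$. All palindromes have odd length, so the sign of $F$ is $\prod\epsilon(t_i)$.

Between $c_i$ and $c_{i+1}$ there are $h_i-1$ letters. If $t_i,t_{i+1}\geq1$, the two palindromes are separated if and only if $(t_i-1)+(t_{i+1}-1)\leq h_i-2$. If $t_{i+1}=0$, the only condition coming from these letters is $t_i-1\leq h_i-1$, and similarly if $t_i=0$. In all cases, the condition is $t_i+t_{i+1}\leq h_i$.

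Finally, palindromes centred at $c_i$ and $c_j$, with $j\geq i+2$, are always separated by $c_{i+1}$. $\Box$

### 2.3. Transfer matrices

A *block* is one of the sequences

$$A_x=(x+2,x+2)\quad(x\in\mathbb N),\qquad B_2=(2,2,2),\qquad B_5=(5,5,5).$$

Let $X_1,\ldots,X_r$ be blocks. We concatenate them into a sequence $h$, and we let $C$ be the set of indices $i$ such that $h_{i-1}$ and $h_i$ belong to different blocks. The word $w(h,C)$ is denoted by $w(X_1\cdots X_r)$. We put

$$L=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad U=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad W=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

**Proposition 8.** *Put*

$$\Lambda(A_x)=-\begin{pmatrix}1&1\\x&0\end{pmatrix},\qquad \Lambda(B_2)=-L,\qquad \Lambda(B_5)=L^{-2}.$$

*Then, for all blocks $X_1,\ldots,X_r$ with $r\geq1$:*

$$\lambda(w(X_1\cdots X_r))=\begin{pmatrix}1&1\end{pmatrix}\Lambda(X_1)\cdots\Lambda(X_r)\begin{pmatrix}1\\0\end{pmatrix}.$$

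**Proof.** In proposition 7, the variables lying between two blocks take the values $0$ and $1$. For a block $X$, let $M_X(t,t')$ be the signed sum over its inner variables, when the variables at its two ends are $t,t'\in\{0,1\}$.

Put $D=\operatorname{diag}(1,-1)$, and let $|X|$ be the sum of the entries of $X$. Then $\lambda(w(X_1\cdots X_r))$ is the upper left entry of the product of the matrices $(-1)^{|X_j|}M_{X_j}D$. We compute these matrices in the basis $e=(1,0)^T$, $v=(1,1)^T$.

The block $A_x$ has one inner variable $s$, subject to $0\leq s\leq x+2-\max(t,t')$. So

$$M_{A_x}=-\begin{pmatrix}x+1&x\\x&x\end{pmatrix},\qquad M_{A_x}De=-e-xv,\qquad M_{A_x}Dv=-e.$$

As $|A_x|$ is even, we obtain $\Lambda(A_x)$.

The block $B_b=(b,b,b)$ has two inner variables, subject to

$$s\leq b-t,\qquad s+s'\leq b,\qquad s'\leq b-t'.$$

For $t=t'=0$, the signed sum is $\mu=1-2b+\binom b2$. Taking $t=1$ removes only the point $(b,0)$, and taking $t'=1$ removes only the point $(0,b)$. Both points have sign $-1$. So

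$$M_{B_b}=\begin{pmatrix}\mu&\mu+1\\\mu+1&\mu+2\end{pmatrix},\qquad M_{B_b}De=-e+(\mu+1)v,\qquad M_{B_b}Dv=-v.$$

In the basis $(e,v)$, the matrix of $(-1)^{3b}M_{B_b}D$ is therefore $(-1)^{b+1}L^{-(\mu+1)}$. For $b=2$ we have $\mu+1=-1$, and for $b=5$ we have $\mu+1=2$. This gives $\Lambda(B_2)$ and $\Lambda(B_5)$.

It remains to note that the first coordinate takes the value $1$ on both $e$ and $v$. $\Box$

**Examples.**

1. $w(A_0)=\mathsf{aub}$. The coefficient of $(2341)$ in $S((2341))$ is $-1$.

2. For $x,z\geq0$ and $y\geq1$, the sequence $B_5A_{x+1}A_zA_{y-1}$ gives the word

$$w=\mathsf a^4\,\mathsf u\,\mathsf b^4\,\mathsf u\,\mathsf a^4\,\mathsf d\,\mathsf a^{x+2}\,\mathsf d\,\mathsf b^{x+2}\,\mathsf u\,\mathsf b^{z+1}\,\mathsf u\,\mathsf a^{z+1}\,\mathsf d\,\mathsf a^{y}\,\mathsf d\,\mathsf b^{y}.$$

Omitting the three signs of the $\Lambda(A)$'s, the row $(1,1)$ successively becomes $(-1,1)$, $(x,-1)$, $(x-z,x)$, and finally a row with first entry $xy-z$. Hence

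$$\lambda(w)=z-xy.\tag{3}$$

## 3. Universality of the coefficients

### 3.1. Products of matrices

We extend $\Lambda$ multiplicatively to sequences of blocks.

**Theorem 9.**

1. *Every $g\in GL_2(\mathbb Z)$ is equal to $\Lambda(Y_g)$, for a sequence $Y_g$ of blocks $A_1$, $B_2$, $B_5$.*
2. *For all $x\in\mathbb N$, $\Lambda(A_1B_2B_5A_xB_2B_5)=\operatorname{diag}(x,1)$.*
3. *If $Y$ is any sequence of blocks, then $\lambda(w(Y_{U^{-1}}Y))$ is the upper left entry of $\Lambda(Y)$.*

*In particular, the upper left entry of any product of integer $2\times2$ matrices is a coefficient of the antipode. It is obtained by concatenating sequences of blocks attached to the factors.*

**Proof.** We have $\Lambda(B_2B_5)=-L^{-1}$, so

$$\Lambda(A_xB_2B_5)=\begin{pmatrix}1&1\\x&0\end{pmatrix}\begin{pmatrix}1&0\\-1&1\end{pmatrix}=\begin{pmatrix}0&1\\x&0\end{pmatrix}.$$

For $x=1$ this is $W$, and point 2 follows.

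The monoid generated by $\Lambda(A_1)$, $\Lambda(B_2)$ and $\Lambda(B_5)$ contains $W$ and $-L^{\pm1}$. So it contains $-U^{\pm1}=W(-L^{\pm1})W$. It then contains $-U^{-1}LU^{-1}$, whose square is $-\mathrm{Id}$. Hence it contains $L^{\pm1}$, $U^{\pm1}$ and $W$, and it is equal to $GL_2(\mathbb Z)$. This proves point 1.

Point 3 follows from proposition 8, as $(1,1)U^{-1}=(1,0)$.

Finally, by the Smith normal form, every integer $2\times2$ matrix is a product of elements of $GL_2(\mathbb Z)$ and of matrices $\operatorname{diag}(x,1)$ with $x\in\mathbb N$. $\Box$

### 3.2. Polynomials

A *linear family* is a family of words

$$w(x)=y_1^{e_1(x)}\cdots y_s^{e_s(x)},\qquad x\in\mathbb N^k,$$

where the letters $y_j$ are fixed and the $e_j$ are affine functions with coefficients in $\mathbb N$.

The letters $z_i$ and $c_i$ of definition 6 do not depend on the values of the $h_i$. So a fixed sequence of blocks, some of which are $A_{x_1},\ldots,A_{x_k}$, defines a linear family.

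**Theorem 10.** *Let $f\in\mathbb Z[x_1,\ldots,x_k]$. One can effectively construct a linear family $w(x)$ and a monomial $x^\alpha$ such that*

$$\lambda(w(x))=x^\alpha f(x)\qquad\text{for all }x\in\mathbb N^k.$$

**Proof.** Write $f=\gamma_1\mu_1+\cdots+\gamma_s\mu_s$, with $\gamma_j\in\mathbb Z$ and monomials $\mu_j$. By theorem 9, $\operatorname{diag}(\mu_j,1)$ is the image under $\Lambda$ of a fixed sequence of blocks $A_1,B_2,B_5,A_{x_1},\ldots,A_{x_k}$. Conjugating by $W$, the same holds for $\operatorname{diag}(1,\mu_j)$. It then holds for

$$\begin{pmatrix}\mu_j&0\\0&1\end{pmatrix}U^{\gamma_j}\begin{pmatrix}1&0\\0&\mu_j\end{pmatrix}=\mu_j\begin{pmatrix}1&\gamma_j\mu_j\\0&1\end{pmatrix}.$$

Multiply these matrices for $j=1,\ldots,s$, and then multiply by $W$ on the right. The result is

$$\mu_1\cdots\mu_s\begin{pmatrix}f&1\\1&0\end{pmatrix}.$$

We conclude by theorem 9-3, with $x^\alpha=\mu_1\cdots\mu_s$. $\Box$

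**Remark.** Computing polynomials by products of small matrices is a classical idea [5]. Products of $2\times2$ matrices with affine entries do not give all polynomials exactly [3], which accounts for the monomial factor in this method.

**Corollary 11.** *No algorithm decides whether a given linear family contains a word $w$ such that $\lambda(w)=0$.*

**Proof.** By Matiyasevich's theorem [14], no algorithm decides whether an integer polynomial $f$ has a zero with positive integer coordinates. Take the family of theorem 10, and replace each $x_i$ by $x_i+1$. We obtain a linear family, which contains a zero of $\lambda$ if and only if $f$ has such a zero. $\Box$

**Remark.** These results also hold for two other Hopf algebras in their usual bases. The Hopf algebra of parking functions [15] contains $\mathbf{FQSym}$ as the span of the permutations. The Baxter Hopf algebra [9] is the subalgebra of $\mathbf{FQSym}$ spanned by the sums over the classes of a congruence. Forests of chains avoid $(2413)$ and $(3142)$, so each of them is alone in its class.

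## 4. Cancellation-free formulas

**Definition 12.** A *sign rule* is a function $s(\sigma,\rho)\in\{1,-1\}$ such that $s(\sigma,\rho)\lambda(\sigma,\rho)\geq0$ for all $\sigma,\rho$. A *cancellation-free formula* consists of a sign rule and of finite sets $E(\sigma,\rho)$ such that

$$\lambda(\sigma,\rho)=s(\sigma,\rho)\,|E(\sigma,\rho)|.$$

### 4.1. Splitting and merging

The method of [4] cancels terms of Takeuchi's formula in pairs. The two terms of a pair differ by splitting a block in two, or by merging two adjacent blocks.

**Proposition 13.** *For $\sigma=(34512)$, no involution of this kind removes all the cancellations in $S(\sigma)$.*

**Proof.** The terms equal to $(52341)$ correspond to the four tilings in (2). Neither $1234|5$ nor $1|2|345$ is related to another tiling by a split or a merge. So both are fixed points, and they have opposite signs. $\Box$

### 4.2. Polyhedral formulas

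A subset of $\mathbb Z^k$ is *semilinear* if it is a finite union of sets defined by finitely many linear inequalities and congruences with integer coefficients. We use the following standard facts [10].

- Semilinear sets are closed under Boolean operations and projections.
- A semilinear subset of $\mathbb N$ is ultimately periodic.
- A function with semilinear graph grows at most linearly.

A cancellation-free formula is *polyhedral* on a linear family $w(x)$ if there is a semilinear set $E\subseteq\mathbb N^k\times\mathbb Z^l$ such that

$$|\lambda(w(x))|=\sharp\{t\in\mathbb Z^l\mid(x,t)\in E\}\qquad\text{for all }x.$$

Kostka numbers and Littlewood–Richardson coefficients with a bounded number of rows have formulas of this form. By proposition 7, Takeuchi's formula on our families is a difference of two such counts.

**Corollary 14.** *There is a linear family with two parameters on which no cancellation-free formula is polyhedral, and on which no sign rule has a semilinear graph.*

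**Proof.** In (3), replace $x$ and $y$ by $x+1$. We obtain a linear family with $\lambda=z-(x+1)^2$.

If a polyhedral formula existed, the zero set of $\lambda$ would be the complement of a projection of $E$, and hence semilinear. Its projection on the $z$-axis is the set of positive squares, which is not ultimately periodic.

Suppose that a sign rule $s$ has a semilinear graph. The function $x\mapsto\min\{z\mid s(x,z)=1\}$ then has a semilinear graph. But its value is $(x+1)^2$ or $(x+1)^2+1$, a contradiction. $\Box$

### 4.3. Sign rules

**Corollary 15.** *There are prefixes $w_1,w_2,\ldots$ of an ultimately periodic infinite word, with lengths affine in $k$, such that*

$$\lambda(w_k)=\operatorname{Re}\,(1+2i)^k.$$

*The good intervals of the $w_k$ have bounded size. Both signs occur infinitely often on every infinite arithmetic progression of $k$. In particular, no sign rule is computed by a finite automaton reading $w$, or is the parity of an integer statistic which is ultimately quasi-polynomial in $k$.*

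**Proof.** By theorem 9, there is a sequence of blocks $Y$ such that

$$\Lambda(Y)=L^2\operatorname{diag}(1,5)\,U^{-2}=\begin{pmatrix}1&-2\\2&1\end{pmatrix}.$$

Put $w_k=w(Y_{U^{-1}}Y^k)$. By definition 6, these are prefixes of an ultimately periodic word. Their palindromes have bounded length, by the first step of the proof of proposition 7. By theorem 9-3,

$$\lambda(w_k)=5^{k/2}\cos(k\theta),\qquad\theta=\arctan2.$$

The number $e^{2i\theta}=(-3+4i)/5$ is not an algebraic integer, so $\theta/\pi$ is irrational. Hence $k\theta$ is dense modulo $2\pi$ along every infinite arithmetic progression.

The output of a finite automaton on $w_k$ is ultimately periodic in $k$, and so is the parity of an integer-valued quasi-polynomial. Neither can be a sign rule. $\Box$

The statistics covered by this corollary include the numbers of inversions, of descents, and of occurrences of a fixed pattern, in either of the two permutations.

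For a wider class of rules, we obtain a conditional result. Recall that $\mathsf{TC}^0$ is the class of functions computed by threshold circuits of polynomial size and bounded depth. It contains every rule defined by a fixed first-order formula with counting. The class $\mathsf{NC}^1$ corresponds to Boolean formulas of polynomial size, and it is conjectured to be strictly larger.

**Corollary 16.** *If some sign rule belongs to $\mathsf{TC}^0$, then $\mathsf{NC}^1\subseteq\mathsf{TC}^0$.*

**Proof.** The word problem of the free group of rank two is $\mathsf{NC}^1$-hard [16]. We reduce it to two evaluations of a sign rule.

The matrices $U^2$ and $L^2$ freely generate a group $\Gamma$, whose elements have diagonal entries congruent to $1$ modulo $4$ and even off-diagonal entries [17]. So the upper triangular elements of $\Gamma$ are the powers of $U^2$.

The subgroup $\Gamma'$ generated by $L^2$ and $U^2L^2U^{-2}$ is free of rank two. The exponent sum of $U^2$ vanishes on it. Hence an element $g\in\Gamma'$, with first column $(a,c)^T$, is trivial if and only if $c=0$.

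Let $g$ be given as a word of length $t$ in the generators of $\Gamma'$. There is a constant $N$ such that $|a|<2^{Nt}$ for all $t\geq1$. The upper left entries of the two matrices

$$U^{\pm1}\operatorname{diag}(1,2)^{Nt}\,g$$

are $a\pm2^{Nt}c$. They are both equal to $1$ if $g$ is trivial. Otherwise they are nonzero and have opposite signs.

By theorem 9, these two numbers are coefficients of the antipode, for permutations of degree $O(t)$. The permutations are obtained from the input by concatenating fixed sequences of blocks and computing partial sums. This can be done in $\mathsf{TC}^0$. $\Box$

### 4.4. A formula without cancellations

We end with the formula announced in the introduction. The construction uses nothing about permutations, and applies to any family of good intervals.

Fix $\sigma,\rho\in\mathfrak S_n$. For $0\leq j\leq n$, we define an ordered list $\mathcal T_j$ of partitions of $[1,j]$ into good intervals. The list $\mathcal T_0$ contains only the empty partition. For $j\geq1$:

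1. List the partitions $T\cup\{[i+1,j]\}$, where $i<j$, the interval $[i+1,j]$ is good, and $T\in\mathcal T_i$. Order them by $i$, and then by the order of $\mathcal T_i$.
2. Suppose that $p$ of them have an even number of parts, and $p'$ an odd number. Delete the first $\min(p,p')$ of each parity. The remaining list is $\mathcal T_j$.

**Proposition 17.** *The following formula has no cancellations:*

$$S(\sigma)=\sum_{\rho\in\mathfrak S_n}\ \sum_{T\in\mathcal T_n(\sigma,\rho)}(-1)^{|T|}\rho^{-1}.$$

*The coefficient $\lambda(\sigma,\rho)$, and membership in $\mathcal T_n(\sigma,\rho)$, can be computed in polynomial time.*

**Proof.** Let $\nu_j$ be the sum of $(-1)^{|T|}$ over all partitions $T$ of $[1,j]$ into good intervals. Then $\nu_0=1$, $\nu_n=\lambda(\sigma,\rho)$, and

$$\nu_j=-\sum_{\substack{i<j\\ [i+1,j]\text{ good}}}\nu_i.$$

As $|\nu_j|\leq2^j$, this recursion runs in polynomial time.

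By induction, the signed cardinality of $\mathcal T_j$ is $\nu_j$. By construction, all the elements of $\mathcal T_j$ have the same sign. This proves the formula.

Suppose that $T\in\mathcal T_i$ and that $[i+1,j]$ is good. The rank of $T$ in $\mathcal T_i$ and the numbers $\nu_0,\ldots,\nu_{j-1}$ determine whether $T\cup\{[i+1,j]\}$ is deleted and, if it is not, its rank in $\mathcal T_j$. Applying this to the successive parts of a tiling decides membership in $\mathcal T_n$. $\Box$

**Remark.** This rule compares the sizes of intermediate coefficients at every step. Some arithmetic of this kind cannot be avoided. By theorem 10, any sign rule determines the sign of every integer polynomial at every point with positive integer coordinates where it does not vanish.

## References

[1] M. Aguiar and F. Ardila, *Hopf monoids and generalized permutahedra*, Mem. Amer. Math. Soc. **289** (2023).

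[2] M. Aguiar and F. Sottile, *Structure of the Malvenuto–Reutenauer Hopf algebra of permutations*, Adv. Math. **191** (2005), 225–275.

[3] E. Allender and F. Wang, *On the power of algebraic branching programs of width two*, Comput. Complexity **25** (2016), 217–253.

[4] C. Benedetti and B. Sagan, *Antipodes and involutions*, J. Combin. Theory Ser. A **148** (2017), 275–315.

[5] M. Ben-Or and R. Cleve, *Computing algebraic formulas using a constant number of registers*, SIAM J. Comput. **21** (1992), 54–58.

[6] Y. Cho, B.-H. Hwang and H. Lee, *A sign-reversing involution for the antipode of Schur functions*, arXiv:2603.03886.

[7] G. Duchamp, F. Hivert and J.-Y. Thibon, *Noncommutative symmetric functions VI: free quasi-symmetric functions and related algebras*, Internat. J. Algebra Comput. **12** (2002), 671–717.

[8] L. Foissy, *Deformation of the Hopf algebra of plane posets*, arXiv:1204.3203.

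[9] S. Giraudo, *Algebraic and combinatorial structures on pairs of twin binary trees*, J. Algebra **360** (2012), 115–157.

[10] S. Ginsburg and E. Spanier, *Semigroups, Presburger formulas, and languages*, Pacific J. Math. **16** (1966), 285–296.

[11] B. Humpert and J. Martin, *The incidence Hopf algebra of graphs*, SIAM J. Discrete Math. **26** (2012), 555–570.

[12] C. Ikenmeyer, I. Pak and G. Panova, *Positivity of the symmetric group characters is as hard as the polynomial time hierarchy*, Int. Math. Res. Not. (2024).

[13] C. Malvenuto and C. Reutenauer, *Duality between quasi-symmetric functions and the Solomon descent algebra*, J. Algebra **177** (1995), 967–982.

[14] Yu. Matiyasevich, *Hilbert's tenth problem*, MIT Press, 1993.

[15] J.-C. Novelli and J.-Y. Thibon, *Hopf algebras and dendriform structures arising from parking functions*, Fund. Math. **193** (2007), 189–241.

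[16] D. Robinson, *Parallel algorithms for group word problems*, Ph.D. thesis, University of California, San Diego, 1993.

[17] I. N. Sanov, *A property of a representation of a free group*, Doklady Akad. Nauk SSSR **57** (1947), 657–659.

[18] M. Takeuchi, *Free Hopf algebras generated by coalgebras*, J. Math. Soc. Japan **23** (1971), 561–582.

[19] D. Xu and H. Yu, preprint on two conjectures of Benedetti and Sagan about the antipode of the Malvenuto–Reutenauer Hopf algebra, 2022.
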